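\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\sign}{\operatorname{sign}}

\title[The shifted wave equation by homogeneity]
{The shifted wave equation on Damek--Ricci spaces:\\ a proof by homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the explicit solution formulae for
\[
\partial_t^2u(x,t)=\bigl(\Delta_x+\tfrac{Q^2}4\bigr)u(x,t)
\]
on Damek--Ricci spaces. In the variables $\cosh\frac t2$ and $\cosh\frac r2$, every radial Euclidean wave in dimension $k+1$ which is homogeneous of degree $-Q$ solves this equation. The constants come from one Beta integral. Neither mean value theorems nor Abel or Fourier transforms are needed. Huygens' principle follows, and the case of homogeneous trees is included.
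\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 3.3]{AMPS}, Anker, Martinot, Pedon and Setti give explicit formulae for the solution to
\begin{equation}\label{Wave}
\begin{cases}
\,\partial_t^2u(x,t)=\bigl(\Delta_x+\frac{Q^2}4\bigr)u(x,t),\\
\,u(x,0)=f(x),\quad\partial_t|_{t=0}\,u(x,t)=g(x),
\end{cases}
\end{equation}
on a Damek--Ricci space $S$. The purpose of this note is to prove these formulae, together with existence and uniqueness, by elementary calculus. The only geometric input is the volume element of $S$ in polar coordinates.

The formulae have been obtained in several ways. Real hyperbolic spaces were treated by Lax and Phillips \cite{LP} and by Helgason \cite{H}, other hyperbolic spaces in \cite{BO,IV}, and Damek--Ricci spaces by Noguchi \cite{N}. According to the account in \cite{AMPS}, on which we rely for these works, \cite{LP,BO,IV} descend to low dimensions by shift operators, while \cite{N} uses heat kernel expressions in the general case. The proof in \cite{AMPS} extends Helgason's method, and was in turn extended to harmonic manifolds by Brammen \cite{Br}. It needs the commutation of $\Delta$ with spherical means, \'Asgeirsson's theorem, the explicit form of the Abel transform, and the inversion of its dual by fractional calculus. One may also start from the spherical Fourier transform, but the kernel is then recovered through the explicit inversion of the Abel transform \cite{ADY}.

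All these ingredients are replaced here by the identity \eqref{Factorization}, which is a consequence of the chain rule. It shows that the wave kernel of $S$ is a time derivative of the Euclidean wave kernel in dimension $k+1$, the number of derivatives being the one which makes it homogeneous of degree $-Q$. The initial condition is checked by a rescaling. The argument is the same in odd and in even dimension, and for symmetric and nonsymmetric spaces.

Several ideas that we use are classical. Building the kernel from powers of a function which vanishes on the light cone goes back to Hadamard and M.~Riesz \cite{Ri}. The variables $\cosh\frac t2$ and $\cosh\frac r2$ are those of Koornwinder's fractional integrals \cite{K}, and differentiation in the first one is a shift operator in the sense of that theory. Uniqueness is obtained by Holmgren's duality argument. On real hyperbolic spaces there is also a well-known change of space--time variables which turns \eqref{Wave} into the Euclidean wave equation (see for instance \cite[Proposition 3.1]{WY}). It depends on conformal flatness and differs from the one below. Our contribution is the use of \eqref{Factorization}, and the short proof that it yields.

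Section \ref{Section2} fixes the notation and establishes \eqref{Factorization}. Section \ref{Section3} contains the proof of the solution formulae, followed by Huygens' principle. In Section \ref{Section4} we prove, for completeness, the discrete formula \cite[Theorem 4.4]{AMPS}.

\section{Radial calculus on Damek--Ricci spaces}\label{Section2}

A Damek--Ricci space is a solvable Lie group $S=N\rtimes\R$ with a left-invariant Riemannian metric, where $N$ is a group of Heisenberg type. Let $k\ge1$ be the dimension of the center of $N$ and $m$ its codimension in $N$, which is even. We allow $m=0$, the case of real hyperbolic spaces. Set
\[
n=\dim S=m+k+1,\qquad Q=\tfrac m2+k.
\]
We take the following standard fact from \cite{DR,R}. The Riemannian exponential map $\Exp:\R^n\equiv T_eS\to S$ is a diffeomorphism and, in geodesic polar coordinates $y=x\cdot\Exp(r\omega)$ around $x$, where $r=d(x,y)$ and $|\omega|=1$, the Riemannian volume is
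\begin{equation}\label{Volume}
dy=\bigl(2\sinh\tfrac r2\bigr)^{n-1}\bigl(\cosh\tfrac r2\bigr)^{k}\,dr\,d\omega.
\end{equation}
Here $d\omega$ is the usual, unnormalized, measure on the unit sphere in $\R^n$. It follows that $\cosh\frac{d(x,y)}2$ is smooth on $S\times S$, and that $\Delta$ acts on functions of the distance to any given point by
\[
\rad\Delta=\partial_r^2+\bigl\{\tfrac{n-1}2\coth\tfrac r2+\tfrac k2\tanh\tfrac r2\bigr\}\,\partial_r.
\]
We write $B(x,r)$ and $S(x,r)$ for balls and spheres, with their Riemannian measures.

For $t,r>0$, let
\[
a=\cosh\tfrac t2,\qquad b=\cosh\tfrac r2,\qquad
\Box=\partial_a^2-\partial_b^2-\tfrac kb\,\partial_b.
\]
Thus $\Box$ is the Euclidean wave operator on radial functions in $\R^{k+1}$, with time $a$ and radius $b$.

\begin{lemma}\label{LemmaFactorization}
We have
\begin{equation}\label{Factorization}
4\bigl(\partial_t^2-\rad\Delta-\tfrac{Q^2}4\bigr)
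=(a\partial_a-b\partial_b-Q)(a\partial_a+b\partial_b+Q)-\Box.
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives $4\,\partial_t^2=(a\partial_a)^2-\partial_a^2$, and likewise in $r$ and $b$. Since $n-1+k=2Q$, the first order term of $4\rad\Delta$ is
\[
\bigl\{(n-1)\,b+k\,\tfrac{b^2-1}b\bigr\}\,\partial_b=2Q\,b\partial_b-\tfrac kb\,\partial_b.
\]
Hence $4\rad\Delta+Q^2=(b\partial_b+Q)^2-\partial_b^2-\frac kb\,\partial_b$. Subtract, and factor the difference of the two commuting squares.
\end{proof}

We use the homogeneous distributions $\chi_\mu$ on $\R$ \cite[Section 3.2]{Ho}. They are defined by $\chi_\mu(w)=w_+^{\,\mu}/\,\Gamma(\mu+1)$ if $\mu>-1$, and by $\chi_{\mu-1}=\chi_\mu'$ in general. They satisfy $w\chi_\mu'=\mu\chi_\mu$.

\section{The shifted wave equation on Damek--Ricci spaces}\label{Section3}

Let $\ell=\lfloor\frac k2\rfloor$ and $s=\ell-\frac k2\in\{0,-\frac12\}$. For $g\in C^\infty(S)$ and $t>0$, set
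\begin{equation}\label{W}
Wg(x,t)=c\,D_t\int_S\chi_s\bigl(\cosh t-\cosh d(x,y)\bigr)\,g(y)\,dy,
\end{equation}
where
\[
D_t=\bigl(\tfrac\partial{\partial(\cosh\frac t2)}\bigr)^{\frac m2}
\bigl(\tfrac\partial{\partial(\cosh t)}\bigr)^{\ell}
\qquad\text{and}\qquad
c=2^{-\frac{3m+k}2-1}\,\pi^{-\frac{n-1}2}.
\]
We check first the initial conditions and next the equation.

\begin{lemma}\label{LemmaInitial}
$Wg$ extends to a smooth function on $S\times\R$, odd in $t$, such that $\partial_t|_{t=0}\,Wg(x,t)=g(x)$.
\end{lemma}

\begin{proof}
Let $H$ be the set of smooth functions $h$ on $S\times\R$ which are even in $t$ and satisfy $h(x,0)=g(x)$. Put
\[
\tau=2\sinh\tfrac t2,\qquad z=\cosh t-1=\tfrac12\tau^2.
\]
Around $x$, use the smooth coordinates $\xi=2\sinh(\frac r2)\,\omega\in\R^n$. Then $\cosh r-1=\frac12|\xi|^2$ and, by \eqref{Volume}, $dy=(1+\frac14|\xi|^2)^{\frac{k-1}2}d\xi$. Thus $g(y)\,dy=G(x,\xi)\,d\xi$, where $G$ is smooth and $G(x,0)=g(x)$. After replacing $\xi$ by $\tau\xi$, the integral in \eqref{W} becomes
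\[
\tau^{n+2s}\int_{|\xi|<1}\chi_s\bigl(\tfrac{1-|\xi|^2}2\bigr)\,G(x,\tau\xi)\,d\xi.
\]
The last integral is smooth on $S\times\R$ and even in $t$. At $t=0$ it is a Beta integral, equal to $2^{-s}\pi^{\frac n2}g(x)/\,\Gamma(s+\frac n2+1)$. Hence the integral in \eqref{W} belongs to $(2\pi)^{\frac n2}\chi_{s+\frac n2}(z)\,H$.

If $\mu>0$ and $h\in H$, then for $t>0$
\[
\tfrac\partial{\partial(\cosh t)}\bigl\{\chi_\mu(z)\,h\bigr\}
=\chi_{\mu-1}(z)\,\bigl\{h+\tfrac1\mu\tanh(\tfrac t2)\,\partial_th\bigr\}
\in\chi_{\mu-1}(z)\,H.
\]
The same holds, with an extra factor $4$, for
$\frac\partial{\partial(\cosh\frac t2)}=4\cosh(\frac t2)\,\frac\partial{\partial(\cosh t)}$.
So $D_t$ lowers the index from $s+\frac n2$ to $s+\frac n2-\ell-\frac m2=\frac12$. As $\chi_{\frac12}(z)=\sqrt{2/\pi}\;\tau$, we obtain, for some $h\in H$,
\[
Wg(x,t)=c\,2^m(2\pi)^{\frac n2}\sqrt{2/\pi}\;\tau\,h(x,t)=2\sinh(\tfrac t2)\,h(x,t).
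\]
The right hand side is the required extension.
\end{proof}

\begin{lemma}\label{LemmaEquation}
$\partial_t^2\,Wg=\bigl(\Delta_x+\frac{Q^2}4\bigr)Wg$ on $S\times\R$.
\end{lemma}

\begin{proof}
Let $w=\cosh t-\cosh r=2a^2-2b^2$ and $F=\chi_{-k/2}$. Up to the factor $c$, the kernel of $W$ is the distribution
\begin{equation}\label{Kernel}
K=D_t\,\chi_s(w)=\partial_a^{\,m/2}F(w)\qquad(a>1,\ b>0).
\end{equation}
We have $wF'=-\frac k2F$, hence $wF''=-(1+\frac k2)F'$. The chain rule, which applies since $\partial_aw\ne0$, gives
\begin{align*}
(a\partial_a+b\partial_b)\,F(w)&=2wF'(w)=-k\,F(w),\\
\Box\,F(w)&=8wF''(w)+(8+4k)\,F'(w)=0.
\end{align*}
Now $\partial_a$ commutes with $\Box$ and lowers the degree of homogeneity by one. Therefore $\Box K=0$ and $(a\partial_a+b\partial_b+Q)K=0$. By Lemma \ref{LemmaFactorization},
\begin{equation}\label{KernelEquation}
\partial_t^2K=\bigl(\rad\Delta+\tfrac{Q^2}4\bigr)K.
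\end{equation}

To differentiate under the integral sign, pair $K$ in the variable $t$ with $\varphi\in C_c^\infty(0,\infty)$ and call the result $K_\varphi(b)$. Moving $D_t$ onto $\varphi$ and taking $\cosh t$ as variable of integration shows that $K_\varphi(b)$ is the convolution of $\chi_s(-\,\cdot\,)$ with a test function, evaluated at $2b^2-1$. So $K_\varphi$ is smooth and vanishes for large $b$, and by Fubini's theorem
\[
\int_0^\infty Wg(x,t)\,\varphi(t)\,dt
=c\int_SK_\varphi\bigl(\cosh\tfrac{d(x,y)}2\bigr)\,g(y)\,dy.
\]
The kernel on the right is smooth on $S\times S$. By \eqref{KernelEquation}, applying $\Delta_x+\frac{Q^2}4$ to it replaces $\varphi$ by $\varphi''$, for $x\ne y$ and hence everywhere. This proves the lemma for $t>0$. Oddness and continuity give the other values of $t$.
\end{proof}

\begin{theorem}\label{Main}
For all $f,g\in C^\infty(S)$, problem \eqref{Wave} has a unique solution in $C^2(S\times\R)$. It is smooth and it is given for $t\ne0$ by the following formulae.

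\noindent{\rm(a)} For odd $n$,
\begin{align*}
u(x,t)&=c\,\tfrac\partial{\partial t}
\bigl(\tfrac\partial{\partial(\cosh\frac t2)}\bigr)^{\frac m2}
\bigl(\tfrac\partial{\partial(\cosh t)}\bigr)^{\frac k2-1}
\Bigl\{\tfrac1{\sinh t}\int_{S(x,|t|)}f(y)\,dy\Bigr\}\\
&\quad+c\,\bigl(\tfrac\partial{\partial(\cosh\frac t2)}\bigr)^{\frac m2}
\bigl(\tfrac\partial{\partial(\cosh t)}\bigr)^{\frac k2-1}
\Bigl\{\tfrac1{\sinh t}\int_{S(x,|t|)}g(y)\,dy\Bigr\},
\end{align*}
where $c=2^{-\frac{3m+k}2-1}\pi^{-\frac{n-1}2}$.

\noindent{\rm(b)} For even $n$,
\begin{align*}
u(x,t)&=c'\,\tfrac\partial{\partial|t|}
\bigl(\tfrac\partial{\partial(\cosh\frac t2)}\bigr)^{\frac m2}
\bigl(\tfrac\partial{\partial(\cosh t)}\bigr)^{\frac{k-1}2}
\int_{B(x,|t|)}\tfrac{f(y)\,dy}{\sqrt{\cosh t-\cosh d(x,y)}}\\
&\quad+c'\sign(t)\,\bigl(\tfrac\partial{\partial(\cosh\frac t2)}\bigr)^{\frac m2}
\bigl(\tfrac\partial{\partial(\cosh t)}\bigr)^{\frac{k-1}2}
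\int_{B(x,|t|)}\tfrac{g(y)\,dy}{\sqrt{\cosh t-\cosh d(x,y)}},
\end{align*}
where $c'=2^{-\frac{3m+k}2-1}\pi^{-\frac n2}$.
\end{theorem}

\begin{proof}
By Lemmas \ref{LemmaInitial} and \ref{LemmaEquation}, $u=\partial_tWf+Wg$ is a smooth solution. If $n$ is odd, then $s=0$ and the integral in \eqref{W} is $\int_{B(x,t)}g$. Its derivative with respect to $\cosh t$ is $\frac1{\sinh t}\int_{S(x,t)}g$. If $n$ is even, then $\chi_s(w)=\pi^{-1/2}\,w_+^{-1/2}$. As $Wf$ and $Wg$ are odd in $t$, this gives (a) and (b).

For uniqueness, let $u$ be a $C^2$ solution with zero data. Given $T\in\R$ and $\psi\in C_c^\infty(S)$, set $v(x,t)=W\psi(x,t-T)$. By \eqref{W}, $v(\cdot,t)$ is supported in a fixed compact set as long as $t$ stays bounded. By Green's formula, the derivative of $J(t)=\int_S(u\,\partial_tv-v\,\partial_tu)\,dx$ is $\int_S(u\,\Delta v-v\,\Delta u)\,dx=0$. Hence $\int_Su(x,T)\,\psi(x)\,dx=J(T)=J(0)=0$, and $u=0$.
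\end{proof}

\begin{remark}
The proof includes the case $m=0$, $k=n-1$, and thus gives the classical formulae on $H^n(\R)$.
\end{remark}

The propagation properties established in \cite{AMPS} (see also \cite{N,AD}) can now be read off. The asymptotic one is another consequence of homogeneity.

\begin{corollary}
Assume that $f$ and $g$ are supported in $B(x_0,R)$.

\noindent{\rm(a)} $u(x,t)=0$ if $d(x,x_0)>|t|+R$.

\noindent{\rm(b)} If $n$ is odd, then $u(x,t)=0$ also if $d(x,x_0)<|t|-R$.

\noindent{\rm(c)} In any dimension, there is a constant $C$ such that, for all $t\in\R$ and $\rho\ge R+1$,
\[
\int_{d(x,x_0)<|t|-\rho}\bigl\{|u|^2+|\partial_tu|^2+|\nabla_xu|^2\bigr\}\,dx\le C\,e^{-Q\rho}.
\]
\end{corollary}

\begin{proof}
(a) and (b) are visible in Theorem \ref{Main}. For (c) we may assume $t>0$. By \eqref{Kernel}, in the region $b<a$ we have $K=a^{-Q}\kappa(b/a)$, with $\kappa$ smooth on $[0,1)$. If $d(x,x_0)\le t-R-1$ and $y\in B(x_0,R)$, then $r=d(x,y)\le t-1$, so that $b/a\le1/\cosh\frac12<1$. Moreover $|\partial_ta|\le\frac a2$, $\partial_t^2a=\frac a4$ and $|\nabla_xb|\le\frac b2$. Thus $\partial_t^i\nabla_x^jK=\mathrm O(a^{-Q})$ for $i\le2$ and $j\le1$. Consequently $u$, $\partial_tu$ and $\nabla_xu$ are $\mathrm O(e^{-Qt/2})$ at these points $x$. By \eqref{Volume}, the volume of $B(x_0,t-\rho)$ is $\mathrm O(e^{Q(t-\rho)})$, and (c) follows.
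\end{proof}

\section{The case of homogeneous trees}\label{Section4}

Let $\T$ be the homogeneous tree of degree $q+1\ge3$, and let $Af(x)=\sum_{d(x,y)=1}f(y)$. The shifted wave equation of \cite{AMPS} reads
\[
\gamma\,\Bigl\{u(x,j)-\tfrac{u(x,j+1)+u(x,j-1)}2\Bigr\}
=\bigl(\gamma-\tfrac1{q+1}A\bigr)u(x,j),\qquad j\in\Z,
\]
with $\gamma=\frac{2\sqrt q}{q+1}$. After simplification, the Cauchy problem is
\begin{equation}\label{WaveTree}
\begin{cases}
\,u(x,j+1)+u(x,j-1)=q^{-\frac12}Au(x,j),\\
\,u(x,0)=f(x),\quad\frac12\{u(x,1)-u(x,-1)\}=g(x).
\end{cases}
\end{equation}
It can also be solved without \'Asgeirsson's theorem. The argument is the classical Chebyshev recursion for regular graphs (see \cite[Section 1.4]{DSV}), and we claim no novelty for it. Set $M_{-1}=0$ and, for $j\ge0$,
\[
M_jf(x)=q^{-\frac j2}\sum_{\substack{d(x,y)\le j\\ j-d(x,y)\ \text{even}}}f(y).
\]

\begin{theorem}
For arbitrary functions $f,g$ on $\T$, the unique solution to \eqref{WaveTree} is given for $j\ne0$ by
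\[
u(\cdot,j)=\tfrac12\bigl(M_{|j|}-M_{|j|-2}\bigr)f+\sign(j)\,M_{|j|-1}\,g.
\]
\end{theorem}

\begin{proof}
The data and the equation at $j=0$ determine $u(\cdot,\pm1)$, hence $u$ by recursion.

For $j\ge0$, the coefficient of $f(y)$ in $q^{j/2}AM_jf(x)$ is the number of neighbors $x'$ of $x$ such that $j-d(x',y)$ is even and nonnegative. It is $1$ if $d(x,y)=j+1$, it is $q+1$ if $j-1-d(x,y)$ is even and nonnegative, and it is $0$ otherwise. Hence $q^{-\frac12}AM_j=M_{j+1}+M_{j-1}$.

Let $W_0=0$ and $W_j=\sign(j)\,M_{|j|-1}$ for $j\ne0$. Then $W_{j+1}+W_{j-1}=q^{-\frac12}AW_j$ for every $j\in\Z$. Since $W_j$ is odd in $j$ and $W_1$ is the identity,
\[
u(\cdot,j)=\tfrac12(W_{j+1}-W_{j-1})f+W_j\,g
\]
solves \eqref{WaveTree}. This is the stated formula.
\end{proof}

\begin{thebibliography}{AMPS}

\bibitem[AD]{AD} F. Astengo, B. Di Blasio, \textit{Huygens' principle and a Paley--Wiener type theorem on Damek--Ricci spaces}, Ann. Math. Blaise Pascal 17 (2010), 327--340.

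\bibitem[ADY]{ADY} J.-Ph. Anker, E. Damek, C. Yacoub, \textit{Spherical analysis on harmonic $AN$ groups}, Ann. Scuola Norm. Sup. Pisa 23 (1996), 643--679.

\bibitem[AMPS]{AMPS} J.-Ph. Anker, P. Martinot, E. Pedon, A.G. Setti, \textit{The shifted wave equation on Damek--Ricci spaces and on homogeneous trees}, in \textit{Trends in Harmonic Analysis}, Springer INdAM Ser., 2013; arXiv:1206.1396.

\bibitem[BO]{BO} U. Bunke, M. Olbrich, \textit{The wave kernel for the Laplacian on the classical locally symmetric spaces of rank one, theta functions, trace formulas and the Selberg zeta function} (with an appendix by A. Juhl), Ann. Global Anal. Geom. 12 (1994), 357--405.

\bibitem[Br]{Br} O. Brammen, \textit{The shifted wave equation on non flat harmonic manifolds}, arXiv:2302.07662.

\bibitem[DR]{DR} E. Damek, F. Ricci, \textit{A class of nonsymmetric harmonic Riemannian spaces}, Bull. Amer. Math. Soc. 27 (1992), 139--142.

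\bibitem[DSV]{DSV} G. Davidoff, P. Sarnak, A. Valette, \textit{Elementary number theory, group theory, and Ramanujan graphs}, Cambridge Univ. Press, 2003.

\bibitem[H]{H} S. Helgason, \textit{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[Ho]{Ho} L. H\"ormander, \textit{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem[IV]{IV} A. Intissar, M.V. Ould Moustapha, \textit{Solution explicite de l'\'equation des ondes dans un espace sym\'etrique de type non compact de rang 1}, S\'emin. Th\'eor. Spectr. G\'eom. 12 (1993--1994), 25--28.

\bibitem[K]{K} T.H. Koornwinder, \textit{Jacobi functions and analysis on noncompact semisimple Lie groups}, in \textit{Special functions: group theoretical aspects and applications}, Reidel, 1984, 1--85.

\bibitem[LP]{LP} P.D. Lax, R.S. Phillips, \textit{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. 46 (1982), 280--350.

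\bibitem[N]{N} M. Noguchi, \textit{The solution of the shifted wave equation on Damek--Ricci space}, Interdiscip. Inform. Sci. 8 (2002), 101--113.

\bibitem[R]{R} F. Rouvi\`ere, \textit{Espaces de Damek--Ricci, g\'eom\'etrie et analyse}, S\'emin. Congr. 7, Soc. Math. France, 2003, 45--100.

\bibitem[Ri]{Ri} M. Riesz, \textit{L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy}, Acta Math. 81 (1949), 1--223.

\bibitem[WY]{WY} Y. Wang, L. Yan, \textit{Local smoothing estimates for the wave equation on hyperbolic spaces}, arXiv:2612.07316.

\end{thebibliography}

\end{document}
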